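\documentclass[12pt]{article}
\usepackage{amssymb}
\title{A short proof of Eremenko's classification of real meromorphic
functions by trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\R{\mathbf{R}}
\def\bR{\mathbf{\overline{R}}}
\def\H{\mathbf{H}}
\def\bH{\mathbf{\overline{H}}}
\def\C{\mathbf{C}}
\def\U{\mathbf{U}}
\def\bU{\mathbf{\overline{U}}}
\def\bC{\mathbf{\overline{C}}}
\def\sing{\mathrm{sing}}
\def\id{\mathrm{id}}
\begin{document}
\maketitle
\begin{abstract}
Eremenko classified by trees the real meromorphic functions which have only
real zeros, $1$-points and poles, and no singular values other than
$0,1,\infty$. We give a simpler proof. Lifting the modular function through
the given function shows directly that the upper half-plane corresponds to a
connected union of Farey triangles, and the boundary of any such union is a
radial graph.

2020 MSC class.: 30D30. Keywords: meromorphic function, singular value,
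modular function, Farey tessellation.
\end{abstract}

Let $\H$ be the upper half-plane and $\U$ the unit disk, and put
$\bR=\R\cup\{\infty\}$, $\bH=\H\cup\bR$ and $Y=\bC\backslash\{0,1,\infty\}$.
A non-constant function $f$, meromorphic in $\C$, is of {\em class $A$} if
\begin{equation}\label{1}
f(\R)\subset\bR,
\end{equation}
\begin{equation}\label{2}
f(\C\backslash\R)\subset Y,
\end{equation}
\begin{equation}\label{3}
\sing(f)\subset\{0,1,\infty\}.
\end{equation}
Here $\sing(f)$ consists of the critical and asymptotic values. A rational
function is regarded as a self-map of $\bC$, and then only critical values
count.

Eremenko \cite{E} introduced this class and parametrized it by subtrees of
the tree dual to the Farey tessellation; this is Theorem~1 below. The
construction of a function from a union of Farey triangles, by conformal
mapping and reflection, comes from He and Zhang \cite{HZ} and Tang et al.\
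\cite{T}, who used it to settle a problem of Nevanlinna stated in \cite{EKS}.

The main work in \cite{E} is to show that a branch $\phi$ of
$\mu^{-1}\circ f$, where $\mu$ is the modular function, maps $\H$ onto a
Jordan region made of triangles. For this, $\phi$ is followed along the real
line. One proves that the resulting chain of arcs is simple, that it
converges in both directions, that the two limits agree (by Lindel\"of's
theorem), and that the region it bounds is $\phi(\H)$ (by the description of
positive harmonic functions in $\H$ vanishing on $\R$).

In this paper all four steps are avoided. We use the inverse branch
$\psi=f^{-1}\circ\mu$, which is defined in the {\em whole} disk. It identifies
$\phi(\H)$ with no reference to boundary values (Lemma~2), and the Jordan
property becomes a fact of plane geometry, true for every subtree (Lemma~3).
One lemma on reflection then gives both directions of the correspondence, for
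rational and transcendental functions alike. We also supply the verifications
left implicit in \cite{E}: that the function built from a tree satisfies
(\ref{3}), and that the equivalence relations match.

The statement, the formula $f=\mu\circ\phi$ and the use of Carath\'eodory's
theorem are taken from \cite{E}, but none of the lemmas of that paper is
assumed. The picture behind Lemma~2, a half-plane lifted to a disk with
orthogonal disks removed, is familiar from the uniformization of Denjoy
domains; see, for example, \cite{RR}. Lemma~3 is an instance of the
starlikeness of hyperbolically convex regions; for these regions see
\cite{MM}.

Besides lifting to coverings, the Riemann mapping theorem and the reflection
principle, we need two standard theorems, both used in \cite{E} as well.
First, (\ref{3}) implies that $f:f^{-1}(Y)\to Y$ is a covering; see, for
example, \cite[p.~701]{E1}. Second, a conformal map of $\H$ onto a Jordan
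region $\Omega$ extends to a homeomorphism $\bH\to\overline{\Omega}$
(Carath\'eodory's theorem \cite[Thm.~2.6]{P}).
\vspace{.1in}

\noindent
{\bf 1. The Farey tessellation and its subtrees.}
\vspace{.1in}

Repeated reflections of an ideal hyperbolic triangle partition $\U$ into open
{\em triangles} and their open sides, called {\em arcs}. Each arc is the part
in $\U$ of a circle or line orthogonal to $\partial\U$, and its endpoints will
be called {\em corners}. We recall three classical facts; compare
\cite[Chap.~7, \S\S 3.4--3.5]{A}.
\vspace{.1in}

\noindent
(a) Only finitely many triangles have Euclidean diameter greater than a given
positive number.
\vspace{.1in}

\noindent
(b) The modular function $\mu:\U\to Y$ is a holomorphic universal covering,
and $\mu^{-1}(\R)$ is the union of the arcs. With suitable values
$0,1,\infty$ at the corners, $\mu$ maps each closed triangle homeomorphically
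onto $\bH$ or onto its mirror image.
\vspace{.1in}

\noindent
(c) A {\em symmetry} is a conformal or anticonformal automorphism of $\U$
preserving the tessellation. Every bijection between the sides of two
triangles is induced by a symmetry, since each triangle generates the
tessellation. According as a symmetry $\sigma$ is conformal or anticonformal,
\begin{equation}\label{sym}
\mu\circ\sigma=\ell\circ\mu\quad\mbox{or}\quad
\mu\circ\sigma=\ell\circ\overline{\mu},
\end{equation}
with a M\"obius map $\ell$ permuting $0,1,\infty$. (By (b) this holds in one
triangle, and hence everywhere.)
\vspace{.1in}

The dual tree $T_3$ has the triangles as vertices. We draw it by joining the
hyperbolic centers of adjacent triangles by geodesic segments. A
{\em subtree} $T$ is a non-empty connected set of vertices together with
{\em all} edges issuing from them; an edge with just one vertex in $T$ is
half-open. (Prolonging such edges geodesically to $\partial\U$ changes nothing
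below.) Subtrees are {\em equivalent} when some homeomorphism of $\U$, of
either orientation, takes one to the other.

Let $\Omega_T$ be the region formed by the triangles of $T$ and the arcs
common to two of them. Let $L_T$ be the set of points whose every neighborhood
meets infinitely many triangles of $T$. This closed set is empty exactly when
$T$ is finite. By (a), it lies on $\partial\U$, and every neighborhood of a
point of $L_T$ contains a whole triangle of $T$.

An {\em end} of $T$ is an infinite simple path $v_0,v_1,\ldots$ in $T$, paths
with a common tail being identified. The arcs crossed by the path cut off from
$v_0$ nested pieces $P_1\supset P_2\supset\ldots$ of $\U$. By (a), their
closures shrink to a point, the {\em limit} of the end.
\vspace{.1in}

\noindent
{\bf Definition} \cite{E}. {\em A subtree is {\em admissible} if it has
exactly one end, or exactly two ends and these have a common limit.}
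\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em A subtree $T$ is admissible if and only if $L_T$ is a
single point.}
\vspace{.1in}

{\em Proof.} The limit of an end of $T$ lies in $L_T$. Conversely, let
distinct triangles $\Delta_n$ of $T$ tend to $p$. Start at a vertex of $T$,
and keep stepping forward into a branch containing infinitely many $\Delta_n$.
For this path $p\in\overline{P_j}$ for all $j$. Thus $L_T$ is the set of
limits of the ends of $T$.

It remains to note that three ends never have a common limit. They leave some
triangle through its three sides, and the three closed intervals into which
its corners divide $\partial\U$ have no common point. $\Box$
\vspace{.1in}

\noindent
{\bf 2. Representation of functions of class $A$.}
\vspace{.1in}

Let $f\in A$. By (\ref{2}) and (b), there is a holomorphic $\phi:\H\to\U$ with
\begin{equation}\label{rep}
f=\mu\circ\phi\quad\mbox{in}\quad\H.
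\end{equation}

\noindent
{\bf Lemma 2.} {\em Every such $\phi$ maps $\H$ conformally onto $\Omega_T$
for some subtree~$T$.}
\vspace{.1in}

{\em Proof.} Since $f$ is also a covering over $Y$, there is a holomorphic map
$\psi:\U\to f^{-1}(Y)$ with
$$f\circ\psi=\mu,\qquad\psi(\phi(i))=i.$$
Coverings are locally injective, so $\phi$ and $\psi$ are inverse to each
other near $i$ and $\phi(i)$. Let $\Omega$ be the component of
$\psi^{-1}(\H)$ containing $\phi(i)$. By the identity theorem,
$\psi\circ\phi=\id$ in $\H$ and $\phi\circ\psi=\id$ in $\Omega$. So $\phi$
maps $\H$ conformally onto $\Omega$.

In a triangle, $f\circ\psi=\mu$ omits $\bR$, so $\psi$ omits $\bR$ by
(\ref{1}). Hence a triangle which meets $\Omega$ lies in $\Omega$. In
particular, if an arc meets the open set $\Omega$, both adjacent triangles lie
in $\Omega$. Conversely, if they both do, then $\psi$ maps the quadrilateral
formed by them and the arc into $\bH$, and therefore into $\H$, because $\psi$
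is open. Then the whole arc lies in $\Omega$. As $\Omega$ is connected, its
triangles form a subtree $T$, and $\Omega=\Omega_T$. $\Box$
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em For every subtree $T$, the region $\Omega=\Omega_T$ is a
Jordan region.}
\vspace{.1in}

{\em Proof.} Moving the tessellation by an automorphism of $\U$, we may assume
that $0\in\Omega$. We claim that the first point $w$ of $\partial\Omega$ on a
ray from $0$ is the only one. This is clear if $|w|=1$. Otherwise $w$ lies on
an arc disjoint from $\Omega$. This arc is $\U\cap\partial D$, where $D$ is an
open disk orthogonal to $\partial\U$. Since $0\notin D$ and $\Omega$ is
connected, $\overline{\Omega}$ does not meet $D$. But $D$ contains the open
chord from $w$ to $1/\overline{w}$, and so all points of the ray in $\bU$
beyond $w$. This proves the claim.

Thus $w\mapsto w/|w|$ is a continuous bijection of the compact set
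$\partial\Omega$ onto $\partial\U$, and hence a homeomorphism. $\Box$
\vspace{.1in}

From now on, conformal maps $\H\to\Omega_T$ are extended to homeomorphisms of
the closures by Carath\'eodory's theorem.
\vspace{.1in}

\noindent
{\bf Lemma 4.} {\em Let $T$ be a subtree, $\phi$ a conformal map of $\H$ onto
$\Omega=\Omega_T$, and $K=\phi^{-1}(L_T)\subset\bR$. Then $f=\mu\circ\phi$
extends meromorphically to $\bC\backslash K$, with
$f(\overline{z})=\overline{f(z)}$, and does not extend meromorphically to any
point of $K$.}
\vspace{.1in}

{\em Proof.} Near a point outside $L_T$, the set $\overline{\Omega}$ coincides
with a finite union of closed triangles. So by (b),
$\mu:\overline{\Omega}\backslash L_T\to\bC$ is continuous and maps
$\partial\Omega\backslash L_T$ into $\bR$. Hence $f=\mu\circ\phi$ is
continuous on $\bH\backslash K$ and maps $\bR\backslash K$ into $\bR$. The
reflection principle, applied locally to $f$ or $1/f$, gives the extension.

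If $x\in K$, every neighborhood of $\phi(x)$ contains a triangle of $T$, and
so a point of $\Omega$ where $\mu=\pm i$. Thus the zeros of the non-constant
function $f^2+1$ accumulate at $x$. $\Box$
\vspace{.1in}

\noindent
{\bf 3. The tree of a function and the main result.}
\vspace{.1in}

For $f\in A$, let $T_f$ be the subtree given by Lemma~2. This is the tree
defined in \cite{E}. Functions $f,g\in A$ are called {\em equivalent} when
\begin{equation}\label{eq}
f=\ell\circ g\circ m
\end{equation}
with M\"obius maps $\ell$ and $m$ such that $\ell$ permutes $0,1,\infty$ and
$m(\bR)=\bR$. For transcendental functions $m$ is required to be affine.
\vspace{.1in}

\noindent
{\bf Theorem 1} (Eremenko \cite{E}). {\em The map $f\mapsto T_f$ induces a
bijection from the equivalence classes of transcendental functions in $A$ onto
the classes of admissible subtrees, and a bijection from the classes of
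rational functions in $A$ onto the classes of finite subtrees.}
\vspace{.1in}

{\em Proof.} 1. {\em From functions to trees.} Let $f\in A$, and apply Lemma~4
to (\ref{rep}). If $f$ is rational, then $K=\emptyset$, so $T_f$ is finite.
If $f$ is transcendental, then $K=\{\infty\}$, so $L_{T_f}=\{\phi(\infty)\}$
and $T_f$ is admissible by Lemma~1.
\vspace{.1in}

2. {\em From trees to functions.} Let $T$ be finite or admissible. By
Lemmas~1 and~3, there is a conformal map $\phi$ of $\H$ onto $\Omega_T$ with
$K\subset\{\infty\}$. By Lemma~4, $f=\mu\circ\phi$ is meromorphic in $\C$ and
satisfies (\ref{1}) and (\ref{2}). Once (\ref{3}) is checked, we have $f\in A$
and $T_f=T$.

Let $z\in\bH\backslash K$ and $f(z)\in Y$. Then $\phi(z)$ is not a corner, so
it lies in $\U$, where $\mu$ is locally univalent. Also $\phi$ is univalent
near $z$; for $z\in\bR$ we continue it by reflection in the arc containing
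$\phi(z)$. So $z$ is not critical, and by symmetry $f$ has no critical values
in $Y$.

Suppose that $f$ is transcendental and tends to $a\in Y$ along a curve
$x(t)+iy(t)\to\infty$. On the curve $\gamma(t)=x(t)+i|y(t)|$, the only
possible limit values of $f$ are $a$ and $\overline{a}$, so by connectedness
$f$ tends to one of them. Then a tail of $\phi\circ\gamma$ lies in $\U$ and
tends to $\phi(\infty)\in\partial\U$, while $\mu$ has a limit in $Y$ along it.
This is impossible for a covering.
\vspace{.1in}

3. {\em Equivalent functions have equivalent trees.} Write $f=\mu\circ\phi$
and $g=\mu\circ\chi$ in $\H$, and assume (\ref{eq}). Put
$(\tau,\nu)=(m,\ell\circ\mu)$ if $m(\H)=\H$, and
$(\tau,\nu)=(\overline{m},\ell\circ\overline{\mu})$ otherwise. Then
$\tau(\H)=\H$, and $\mu\circ\phi=\nu\circ\chi\circ\tau$ because $g$ is real.
Both $\mu$ and $\nu$ are universal coverings of $Y$, so
$\nu=\mu\circ\sigma$ for a homeomorphism $\sigma$ of $\U$ which sends
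$\chi(\tau(i))$ to $\phi(i)$. It is conformal or anticonformal and preserves
$\mu^{-1}(\R)$, so it is a symmetry. Uniqueness of lifts gives
\begin{equation}\label{lift}
\phi=\sigma\circ\chi\circ\tau,
\end{equation}
whence $\sigma(T_g)=T_f$. The case $f=g$ shows that the class of $T_f$ does
not depend on the choice of $\phi$.
\vspace{.1in}

4. {\em Functions with equivalent trees are equivalent.} Let a homeomorphism
$h$ of $\U$ take $T_g$ to $T_f$. It maps vertices (the branch points) to
vertices, and it either preserves the cyclic order of edges at all vertices or
reverses it at all of them. By (c), some symmetry $\sigma$ acts as $h$ does on
one vertex and its three edges, and so has the same effect on cyclic orders.
Then $\sigma$ and $h$ agree on each neighboring vertex of $T_g$ and on one of
its edges, hence on all three. By induction, $\sigma(T_g)=T_f$.

Now (\ref{lift}) defines a conformal or anticonformal automorphism $\tau$ of
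$\H$. So $\tau=m$ or $\tau=\overline{m}$, where $m$ is a M\"obius map
preserving $\bR$. Applying $\mu$ to (\ref{lift}), and using (\ref{sym}) and
the reality of $g$, we obtain (\ref{eq}). If the trees are infinite, then
$\sigma(L_{T_g})=L_{T_f}$ means that $\sigma(\chi(\infty))=\phi(\infty)$, by
step~1. So $m(\infty)=\infty$, and $m$ is affine. $\Box$
\vspace{.1in}

\noindent
{\bf Remark.} Lemmas~3 and~4 hold for all subtrees, which explains the
admissibility condition. Every subtree $T$ produces a function whose set of
singularities is homeomorphic to $L_T$, and the admissible subtrees are those
for which there is exactly one singularity.

\begin{thebibliography}{9}
\bibitem{A} L. Ahlfors, Complex analysis, 3rd ed., McGraw-Hill, New York,
1979.
\bibitem{E1} A. Eremenko, Transcendental meromorphic functions with three
singular values, Illinois J. Math. 48 (2004), 701--709.
\bibitem{E} A. Eremenko, On a class of meromorphic functions with three
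singular values, arXiv:2610.40202.
\bibitem{EKS} A. Eremenko, A. Kulikov and M. Sodin, When a meromorphic
function that omits three values is of bounded type, arXiv:2604.06136.
\bibitem{HZ} Y. He and T. Zhang, A counterexample to Nevanlinna's century-old
half-plane problem, arXiv:2608.24829.
\bibitem{MM} W. Ma and D. Minda, Hyperbolically convex functions, Ann. Polon.
Math. 60 (1994), 81--100.
\bibitem{P} Ch. Pommerenke, Boundary behaviour of conformal maps, Springer,
Berlin, 1992.
\bibitem{RR} L. Rubel and J. Ryff, The bounded weak-star topology and the
bounded analytic functions, J. Funct. Anal. 5 (1970), 167--183.
\bibitem{T} Q. Tang, B. Cui, W. He, T. Hu, Y. Li, K. Wang and Z. Yu, Three
omitted values and non-Blaschke point divisors in half-planes,
arXiv:2608.26062.
\end{thebibliography}
\end{document}
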